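\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\def\mX{\mathcal{X}}
\def\mY{\mathcal{Y}}
\def\mA{\mathcal{A}}
\def\mB{\mathcal{B}}
\def\mC{\mathcal{C}}
\def\mD{\mathcal{D}}
\def\mE{\mathcal{E}}
\def\mG{\mathcal{G}}
\def\mP{\mathcal{P}}
\def\mQ{\mathcal{Q}}
\def\mS{\mathcal{S}}
\def\mT{\mathcal{T}}
\def\mV{\mathcal{V}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\bu{\mathbf{u}}
\def\bt{\mathbf{t}}
\def\E{\mathbb{E}}
\def\ind{\mathbf{1}}
\def\eps{\epsilon}

\begin{document}
\title{A short proof for the source coding game\\ with a cheating switcher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Motivated by the question of how much machinery is needed to compress an adversarial source, we
revisit the arbitrarily varying source (AVS) whose switcher sees the outputs of several memoryless
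subsources before selecting one. Palaiyanur, Chang and Sahai showed in 2007 that its
rate-distortion function is the largest IID rate-distortion function over an explicit polytope of
distributions. Their proof combines the type-covering lemma, continuity of the rate-distortion
function in the source distribution, a large-deviations bound and a separating hyperplane.

We give a short, self-contained proof that uses none of these. For the coder, only the hardest
string at each block length is analyzed, so one test channel and Chebyshev's inequality suffice.
For the switcher, the rule that best approximates a point of the polytope in least squares is seen
to produce that point exactly. Finally, the proof is carried over to noisy observations.
\end{abstract}

\section{Introduction} \label{sec:intro}

\subsection{Motivation}

In Berger's source coding game \cite{Berger}, a `switcher' assembles a string by selecting one of
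several memoryless subsources at each time, and a `coder' must supply one codebook that works
however the selections are made. Berger's switcher commits before seeing the current symbols.
Palaiyanur, Chang and Sahai \cite{ISIT07,PCS} let it look first, as a model for a camera that is
pointed in response to the scene, and determined the rate this costs the coder.

Their answer is easy to explain. If every subsource produces a symbol in a set $\mA$, then the
output is in $\mA$ as well. This puts a lower bound on the frequency of each set of symbols. The
coder must provision for the worst IID source that obeys these bounds, and for nothing more.

The proof in \cite{PCS} is heavier than this explanation, because it has two matters to settle:
\begin{itemize}
\item A switcher that sees the whole block can aim at the strings the codebook represents badly.
Every plausible string must therefore be covered, and these strings have many different types.
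\item The frequency bounds are plainly necessary, but one must also show that the switcher can
produce every distribution that obeys them.
\end{itemize}
With one subsource the theorem is Shannon's rate-distortion theorem, so any self-contained proof
has to include a proof of that. Our aim is to settle both matters while adding as little as
possible to Shannon's argument.

\subsection{Covering and simulation in earlier work}

Random coding with a change of measure from a test channel is due to Shannon \cite{Shannon}.
Covering every string of a set by a union bound is familiar from proofs of the type-covering lemma
\cite{Berger,CK}. Kontoyiannis and Zhang \cite{KZ} study codebooks drawn from mixtures of IID
distributions, and measure them by the probability they give to distortion balls. Mahmood and
Wagner \cite{MW} and Merhav \cite{Merhav} use related ensembles for universal variable-rate coding.
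We borrow all three devices. The saving comes from the order in which we use them: the mixture
defines a hardest string before any test channel is chosen, and the channel is then fitted to that
string alone. No estimate has to be uniform over types or channels.

That the frequency bounds are sufficient is a weighted form of Hall's marriage theorem, and a finite
case of theorems of Strassen \cite{Strassen} and Artstein \cite{Artstein}. Koperberg
\cite{Koperberg} discusses its combinatorial proofs. Quoting one of these results would only move
the work elsewhere, so we prove the fact directly. The method, which is to minimize a convex cost
and observe that no mass can be moved from a heavier location to a lighter one, is taken from load
balancing; see Hajek \cite{Hajek} and the minimum-norm bases of Fujishige \cite{Fujishige}.

\subsection{Results and organization of paper}

Section \ref{sec:setup} fixes the model and recalls what is known about it. Section
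\ref{sec:result} states the main theorem of \cite{PCS} as Theorem \ref{thm:main} and outlines the
new proof, which is given in full in Appendix \ref{app:main}. Section \ref{sec:states} obtains the
noisy-observation theorem of \cite{PCS} by changing one step, and Section \ref{sec:conclusion}
concludes. Both theorems belong to \cite{PCS}. What is offered here is a simpler way to prove them.

\section{Problem Setup} \label{sec:setup}

\subsection{Notation}

The source alphabet $\mX$ and reconstruction alphabet $\mY$ are finite, and
$d:\mX\times\mY\to[0,d^\ast]$ is a distortion measure with $d^\ast<\infty$. For strings
$\bu^n\in\mX^n$, $\y^n\in\mY^n$ and a nonempty codebook $\mB\subseteq\mY^n$, put
\begin{equation}
 d_n(\bu^n,\y^n)=\frac1n\sum_{k=1}^n d(u_k,y_k),\qquad
 d_n(\bu^n;\mB)=\min_{\y^n\in\mB}d_n(\bu^n,\y^n).
\end{equation}
We write $\mP(\mX)$ for the simplex of distributions on $\mX$ and $p_{\bu^n}$ for the type
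(empirical distribution) of $\bu^n$. For $p\in\mP(\mX)$ and a channel $W$ from $\mX$ to $\mY$, the
output distribution is $pW$, and
\begin{equation}
 d(p,W)=\sum_{x,y}p(x)W(y|x)d(x,y),\qquad
 I(p,W)=\sum_{x,y}p(x)W(y|x)\ln\frac{W(y|x)}{(pW)(y)}.
\end{equation}
In such sums, terms with $p(x)W(y|x)=0$ are omitted. The $n$-fold products of a distribution $q$
and a channel $W$ are $q^n$ and $W^n$. The IID rate-distortion function is
\begin{equation}
 R(p,D)=\min\{I(p,W): d(p,W)\le D\}.
\end{equation}
It is taken to be $\infty$ when no channel qualifies, that is, when
$D<D_{\min}(p)\triangleq\sum_x p(x)\min_y d(x,y)$. For $\mQ\subseteq\mP(\mX)$, put
$D_{\min}(\mQ)=\sup_{p\in\mQ}D_{\min}(p)$.

\subsection{Arbitrarily varying sources}

At time $k$, the $m$ subsources produce a tuple $(x_{1,k},\ldots,x_{m,k})\in\mX^m$. The tuples are
IID over time, but the entries of one tuple may be dependent in any way. The switcher picks a
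position $s_k\in\{1,\ldots,m\}$, and the AVS outputs $x_k=x_{s_k,k}$. With \emph{$1$-step
lookahead}, $s_k$ may depend on the tuples up to and including time $k$. With \emph{full
lookahead}, it may depend on all $n$ tuples of the block. Randomization is allowed in both cases.

The set of symbols on offer at time $k$ is $\mV_k=\{x_{1,k},\ldots,x_{m,k}\}$. These sets are IID,
and we write
\begin{equation}
 \beta(\mV)=P(\mV_1=\mV),\qquad \kappa(\mA)=P(\mV_1\subseteq\mA).
\end{equation}

Let $M(n,D)$ be the smallest size of a codebook $\mB\subseteq\mY^n$ such that the output
$\x^n=(x_1,\ldots,x_n)$ satisfies $\E[d_n(\x^n;\mB)]\le D$ under every allowed strategy, with
$M(n,D)=\infty$ if there is none. Strategies tailored to $\mB$ are thus included. The
rate-distortion function of the AVS is
\begin{equation}
 R(D)=\limsup_{n\to\infty}\frac1n\ln M(n,D).
\end{equation}

\subsection{Literature Review}

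\paragraph{One IID source}
For a single subsource with distribution $p$, Shannon \cite{Shannon} proved that $R(D)=R(p,D)$. We
use only the converse half: if $\x^n$ is IID with distribution $p$ and $\E[d_n(\x^n;\mB)]\le D$, then
\begin{equation} \label{eqn:converse}
 \ln|\mB|\ge nR(p,D).
\end{equation}
To recall the proof, let $\y^n$ be a codeword nearest to $\x^n$, let $W_k$ be the conditional law of
$y_k$ given $x_k$, and let $\overline W=\frac1n\sum_kW_k$. Then $d(p,\overline W)\le D$.
Independence of the $x_k$ and convexity of $I(p,\cdot)$ give
\[
 \ln|\mB|\ge I(\x^n;\y^n)\ge\sum_{k=1}^n I(p,W_k)\ge nI(p,\overline W)\ge nR(p,D).
\]

\paragraph{Switchers without lookahead}
If the switch is set blindly and stays fixed for the whole block, the source is compound, and
Sakrison \cite{Sakrison} showed that $R(D)$ is the largest $R(p,D)$ among the subsource
distributions. If it can be moved at every step using only the past, Berger \cite{Berger} showed
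that the maximum is instead taken over their convex hull.

\paragraph{Cheating switcher}
Berger asked what happens when the switcher has lookahead. This was answered in \cite{ISIT07} and
\cite{PCS} by the same argument, which is the only proof we know of. Its coder covers each type
class near the polytope $\mC$ below with a separate codebook from the type-covering lemma.
Continuity of $R(p,D)$ in $p$ controls the rates of these codebooks, and a large-deviations bound
disposes of the other types. Its switcher is shown to reach all of $\mC$ by taking a separating
hyperplane, sorting the alphabet by the hyperplane's coefficients and summing by parts.

\section{$R(D)$ for the cheating switcher} \label{sec:result}

\begin{theorem}[Palaiyanur, Chang and Sahai \cite{PCS}] \label{thm:main}
Let
\begin{equation} \label{eqn:C}
 \mC=\{p\in\mP(\mX): p(\mA)\ge\kappa(\mA)\textrm{ for all }\mA\subseteq\mX\}.
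\end{equation}
Under either $1$-step or full lookahead, every $D>D_{\min}(\mC)$ satisfies
\begin{equation} \label{eqn:main}
 R(D)=\lim_{n\to\infty}\frac1n\ln M(n,D)=\max_{p\in\mC}R(p,D),
\end{equation}
and every $D<D_{\min}(\mC)$ satisfies $R(D)=\infty$.
\end{theorem}

{\em Remarks:}
\begin{itemize}
\item The set $\mC$ is nonempty, since it contains the distribution of each subsource.
\item The existence of the limit and the attainment of the maximum in (\ref{eqn:main}) both come
out of the proof.
\item As in \cite{PCS}, the strategy that forces this rate is memoryless and needs no knowledge of
the codebook or the block length.
\end{itemize}

\begin{IEEEproof}[Proof outline]
The details are in Appendix \ref{app:main}. The coder draws codewords from a fixed mixture of IID
distributions. Among the strings that nearly obey the constraints in (\ref{eqn:C}), consider the one
least likely to be covered by a random codeword, and call that probability $a_n$. Then $O(n/a_n)$
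codewords cover all of these strings. Along a subsequence, the type of the hardest string converges
to some $p^\ast\in\mC$. Passing this string through a test channel for $p^\ast$ bounds $a_n$ from
below and gives $R(D)\le R(p^\ast,D)$.

The switcher, given a target $p\in\mC$, takes the memoryless rule whose output distribution is
nearest to $p$. Such a rule outputs an overproduced symbol only when it has no alternative. The set
$\mA$ of overproduced symbols therefore has probability $\kappa(\mA)\le p(\mA)$, so it is empty.
The output is then IID with distribution $p$, and $R(D)\ge R(p,D)$.
\end{IEEEproof}
\vspace{.1in}

For a target outside $\mC$, the same set $\mA$ identifies a constraint that fails. Take the example
in \cite{PCS} of independent Bernoulli $1/4$ and $1/3$ subsources, where $\kappa(\{0\})=1/2$ and
$\kappa(\{1\})=1/12$. If the target has $p(1)=2/3$, the nearest rule outputs $1$ whenever it can,
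which is half of the time. Hence $\mA=\{0\}$, and indeed $p(0)=1/3<\kappa(\{0\})$.

\section{Noisy observations of subsource realizations} \label{sec:states}

Imperfect observations are modeled in \cite{PCS} by states $t_1,\ldots,t_n$, which are IID with
distribution $\alpha$ on a finite set $\mT$. Given the states, the subsource tuples are independent,
and the $k$th has a fixed conditional law $P(\cdot|t_k)$ with marginals $p_l(\cdot|t_k)$,
$1\le l\le m$. When choosing $s_k$, the switcher knows the tuples before time $k$, together with
either the states up to time $k$ or all $n$ states. Let $\overline{\mG}(t)$ be the convex hull of
$p_1(\cdot|t),\ldots,p_m(\cdot|t)$.

\begin{theorem}[Palaiyanur, Chang and Sahai \cite{PCS}] \label{thm:states}
In this model, the conclusions of Theorem \ref{thm:main} hold with $\mC$ replaced by
\begin{equation}
 \mD_{states}=\bigg\{\sum_{t\in\mT}\alpha(t)g_t:\ g_t\in\overline{\mG}(t)
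 \textrm{ for all }t\in\mT\bigg\}.
\end{equation}
\end{theorem}
\begin{IEEEproof} This is shown in Appendix \ref{app:states}. \end{IEEEproof}
\vspace{.1in}

With a single state the switcher learns nothing about the present, so Berger's theorem is also
obtained without the type-covering lemma.

\section{Concluding Remarks} \label{sec:conclusion}

The coder's half of the proof needs only one property of the source: with probability tending to
one uniformly over strategies, the output type approaches a fixed closed set. It therefore gives an
upper bound for any other AVS with this property. For subsources with memory one should not expect
that bound to be tight, since types ignore the order of the symbols.

The price of passing to a subsequence is that we get no bound on how fast $\frac1n\ln M(n,D)$
converges. Theorem \ref{thm:main} does not assert one. To obtain one, it would be natural to use
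uniform estimates such as those in \cite{MW} and the explicit continuity bound in \cite{PCS}.

\appendices

\section{Proof of Theorem \ref{thm:main}} \label{app:main}

We keep two elementary starting points from \cite{PCS}: the inequality (\ref{eqn:forced}) and the
use of memoryless switching rules.

\subsection{Achievability for the coder}

\begin{lemma}[Hardest string] \label{lem:coder}
If $D>D_{\min}(\mC)$, then under either kind of lookahead there is a $p^\ast\in\mC$ with
$R(D)\le R(p^\ast,D)$.
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: the strings to be covered.} Let
\begin{equation}
 \mS_n=\{\bu^n\in\mX^n: p_{\bu^n}(\mA)\ge\kappa(\mA)-n^{-1/3}\textrm{ for all }\mA\subseteq\mX\}.
\end{equation}
Every strategy has $x_k\in\mV_k$, and hence
\begin{equation} \label{eqn:forced}
 p_{\x^n}(\mA)\ge\frac1n\sum_{k=1}^n\ind(\mV_k\subseteq\mA).
\end{equation}
The right side does not involve the strategy. It has mean $\kappa(\mA)$ and variance at most $1/n$.
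Chebyshev's inequality and a union bound over $\mA$ give, for every strategy,
\begin{equation} \label{eqn:eta}
 P(\x^n\notin\mS_n)\le\eta_n\triangleq 2^{|\mX|}n^{-1/3}.
\end{equation}

\emph{Step 2: reduction to one string.} Put $D_n=D-d^\ast\eta_n$. Since $D>0$, we may take $n$ large
enough that $D_n\ge0$ and $\eta_n<1$. Then $\mS_n$ is nonempty, and a codebook that covers $\mS_n$
within distortion $D_n$ has expected distortion at most $D_n+d^\ast\eta_n=D$ under every strategy.

Let $q_1,q_2,\ldots$ be a dense sequence of strictly positive distributions on $\mY$, and let
$Q_n=\sum_{j\ge1}2^{-j}q_j^n$. Define
\begin{equation}
 a_n=\min_{\bu^n\in\mS_n}Q_n\big(\{\y^n: d_n(\bu^n,\y^n)\le D_n\}\big),
\end{equation}
and for each $n$ choose a string $\z^n\in\mS_n$ attaining the minimum. If $a_n>0$, draw
$K=\lceil n|\mX|/a_n\rceil$ codewords independently from $Q_n$. The probability that some string of
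$\mS_n$ is left uncovered is at most $|\mX|^n(1-a_n)^K\le(|\mX|e^{-|\mX|})^n<1$. Therefore
\begin{equation} \label{eqn:cover}
 M(n,D)\le 2n|\mX|/a_n\qquad\textrm{whenever }a_n>0.
\end{equation}

\emph{Step 3: one test channel.} Restrict $n$ to a subsequence along which $\frac1n\ln M(n,D)$ tends
to $R(D)\in[0,\infty]$ and, by compactness of the simplex, $p_{\z^n}$ tends to a limit $p^\ast$.
Since $\z^n\in\mS_n$, we have $p^\ast\in\mC$, and so $D>D_{\min}(p^\ast)$.

Fix $r>R(p^\ast,D)$. There are a channel $W$ and an index $j$ such that
\begin{equation} \label{eqn:slack}
 d(p^\ast,W)<D,\qquad \sum_{x,y}p^\ast(x)W(y|x)\ln\frac{W(y|x)}{q_j(y)}<r.
\end{equation}
Indeed, take a channel attaining $R(p^\ast,D)$ and mix in a channel of distortion
$D_{\min}(p^\ast)$, with a positive weight small enough that $I(p^\ast,W)<r$. Then take $q_j$ close
enough to $p^\ast W$.

Let $\y^n$ have distribution $W^n(\cdot|\z^n)$, and consider
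\[
 d_n(\z^n,\y^n)\qquad\textrm{and}\qquad\frac1n\ln\frac{W^n(\y^n|\z^n)}{q_j^n(\y^n)}.
\]
Each is an average of $n$ independent terms, which almost surely lie in a fixed finite set of real
numbers, so each has variance $O(1/n)$. Their means are linear in $p_{\z^n}$ and tend to the two
left sides in (\ref{eqn:slack}). Since $D_n\to D$, Chebyshev's inequality shows that the set
\[
 \mE_n=\{\y^n: d_n(\z^n,\y^n)\le D_n,\ \ q_j^n(\y^n)\ge e^{-nr}W^n(\y^n|\z^n)\}
\]
has $W^n(\mE_n|\z^n)\ge1/2$ for large $n$. For such $n$,
\begin{equation}
 a_n\ge Q_n(\mE_n)\ge2^{-j}q_j^n(\mE_n)\ge2^{-j}e^{-nr}W^n(\mE_n|\z^n)\ge2^{-j-1}e^{-nr}.
\end{equation}
As $j$ does not depend on $n$, (\ref{eqn:cover}) gives $R(D)\le r$. Now let
$r\downarrow R(p^\ast,D)$.
\end{IEEEproof}

\subsection{Achievability for the switcher}

A \emph{rule} $f$ assigns to each nonempty $\mV\subseteq\mX$ a distribution $f(\cdot|\mV)$
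concentrated on $\mV$. The switcher follows it by drawing a symbol from $f(\cdot|\mV_k)$, with fresh
randomness at each time, and selecting a subsource that shows this symbol. This needs only $1$-step
lookahead, and it makes the output IID with distribution
$p_f=\sum_{\mV}\beta(\mV)f(\cdot|\mV)$.

\begin{lemma}[Nearest rule] \label{lem:switcher}
Every $p\in\mC$ equals $p_f$ for some rule $f$.
\end{lemma}

\begin{IEEEproof}
The rules form a compact set, so some $f$ minimizes $\sum_x(p_f(x)-p(x))^2$. Put $h=p_f-p$ and
$\mA=\{x:h(x)>0\}$. Suppose that $\beta(\mV)f(a|\mV)>0$ for some $a\in\mA$ and some $\mV$ containing
a symbol $b\notin\mA$. By altering $f(\cdot|\mV)$, we can move a small mass $\eps>0$ of $p_f$ from
$a$ to $b$. This changes the sum of squares by $2\eps^2-2\eps(h(a)-h(b))$, which is negative for
small $\eps$, a contradiction.

So, almost surely, $x_k\in\mA$ exactly when $\mV_k\subseteq\mA$. Hence
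\begin{equation}
 p_f(\mA)=\kappa(\mA)\le p(\mA).
\end{equation}
Since $p_f>p$ on $\mA$, the set $\mA$ is empty. Thus $p_f\le p$ everywhere, and as both sum to one,
$p_f=p$.
\end{IEEEproof}
\vspace{.1in}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:switcher} and (\ref{eqn:converse}), under either kind of lookahead we have
$\frac1n\ln M(n,D)\ge R(p,D)$ for all $n$ and all $p\in\mC$. If $D<D_{\min}(\mC)$, the right side is
infinite for some $p\in\mC$, so $R(D)=\infty$. If $D>D_{\min}(\mC)$, Lemma \ref{lem:coder} supplies a
$p^\ast\in\mC$ such that, for all $p\in\mC$,
\[
 R(p,D)\le\liminf_{n\to\infty}\frac1n\ln M(n,D)\le R(D)\le R(p^\ast,D).
\]
So $p^\ast$ attains the maximum in (\ref{eqn:main}), and taking $p=p^\ast$ gives equality throughout.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:states}} \label{app:states}

Let $p=\sum_t\alpha(t)g_t\in\mD_{states}$. In state $t$, the switcher can draw its position with the
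weights that express $g_t$ as a convex combination of the $p_l(\cdot|t)$. The output is then IID
with distribution $p$. This takes the place of Lemma \ref{lem:switcher}.

In Lemma \ref{lem:coder}, only Step 1 has to change. Steps 2 and 3 use just two facts about
$\mS_n$: that $P(\x^n\notin\mS_n)\le\eta_n\to0$ for every strategy, and that limits of types of
strings $\z^n\in\mS_n$ lie in the set being maximized over. Let $\Delta(p)$ be the
$\mathcal{L}_1$ distance from $p$ to the compact set $\mD_{states}$, and take
\begin{equation}
 \mS_n=\{\bu^n\in\mX^n:\Delta(p_{\bu^n})\le n^{-1/4}\}.
\end{equation}
The second fact is then immediate. For the first we use martingale differences, as
\cite{Berger,PCS} do, but need only their second moments.

Given all the states, the positions $s_1,\ldots,s_k$ and the tuples before time $k$, the output
$x_k$ has distribution $p_{s_k}(\cdot|t_k)$. For each $x$, the variables
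$\ind(x_k=x)-p_{s_k}(x|t_k)$, $1\le k\le n$, are therefore orthogonal, and they lie in $[-1,1]$.
With $\overline p=\frac1n\sum_kp_{s_k}(\cdot|t_k)$, the Cauchy--Schwarz inequality gives
$\E\|p_{\x^n}-\overline p\|_1\le|\mX|/\sqrt n$. Likewise, the type $p_{\bt^n}$ of the states
satisfies $\E\|p_{\bt^n}-\alpha\|_1\le|\mT|/\sqrt n$.

Grouping the times by state, we can write $\overline p=\sum_tp_{\bt^n}(t)g_t$ with
$g_t\in\overline{\mG}(t)$. Comparing with $\sum_t\alpha(t)g_t\in\mD_{states}$ shows that
$\Delta(\overline p)\le\|p_{\bt^n}-\alpha\|_1$. Hence
$\E[\Delta(p_{\x^n})]\le(|\mX|+|\mT|)/\sqrt n$, and by Markov's inequality
\begin{equation}
 P(\x^n\notin\mS_n)\le\eta_n\triangleq(|\mX|+|\mT|)\,n^{-1/4}
\end{equation}
for every strategy. The rest of Appendix \ref{app:main} now applies with $\mD_{states}$ in place of
$\mC$. \hfill$\blacksquare$

\end{document}
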